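\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A symmetry argument for the quartic Kontsevich model]{A symmetry
argument for the planar two-point function of the quartic Kontsevich model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We consider the non-linear equation for the planar two-point function
  of the quartic analogue of the Kontsevich model, and give a short proof
  of the solution formula of Sch\"urmann and Wulkenhaar. A symmetric
  product of roots satisfies a linear equation by partial fractions.
  Inserting this equation into itself shows that the defect in the
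  non-linear equation is a function of one variable which must be
  constant, and then zero. The proof is elementary and needs neither
  positivity nor genericity of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's proof \cite{Kon} of Witten's conjecture rests on a Hermitian
matrix model with cubic potential and covariance proportional to
$1/(E_a+E_b)$. The model with this covariance and a quartic potential
comes from quantum field theory on noncommutative spaces. Grosse and
Wulkenhaar \cite{GW09,GW12} found that its planar two-point function obeys
a closed non-linear equation, recalled in (\ref{2pt}) and (\ref{GZW})
below. Panzer and Wulkenhaar \cite{PW} solved a special case, and Grosse,
Hock and Wulkenhaar \cite{GHW} solved the general one by boundary value
methods and Lagrange-B\"urmann inversion. For finite matrices the answer
is built from a rational function
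\[
R(z)=z-\frac{\lambda}{N}\sum_{j=1}^d\frac{\varrho_j}{z+\eps_j}\;.
\]
The pair $(R(z),-R(-z))$ became the spectral curve on which the later work
on the model is based \cite{BHW,HW,HLW}.

Sch\"urmann and Wulkenhaar \cite{SW} gave an algebraic proof. They
postulate a relation between $R(z)$, $R(-z)$ and the two-point function
which makes the equation linear, and solve the linear problem with
Schechter's formulae for Cauchy matrices \cite{Sch}. Branahl and Hock
\cite{BH}, working on the related complex matrix model, observed that
Lagrange interpolation can replace the Cauchy matrices. The real
difficulty is to prove that the postulated relation is true. In \cite{SW}
this is done by comparing the residues of its two sides at $\pm\eps_k$ and
at the $d^2$ further solutions of $R(z)=R(\eps_k)$, $k=1,\dots,d$; see
also \cite[\S 4]{GHW} and \cite[Rem.~4.7]{Hock}. Non-degeneracy conditions
on these points are checked separately, and another calculation leads to
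the final formula.

We show in this paper that the comparison of residues can be omitted:
\emph{a symmetric solution of the linear equation which decays at infinity
satisfies the postulated relation automatically}. The reason is a
separation of variables in a single identity, (\ref{key}) below, and the
same identity delivers the final formula. The resulting proof of the main
theorem of \cite{SW} uses only symmetric polynomials and one partial
fraction decomposition. It applies to every complex solution of the
equations for $(\eps_k,\varrho_k)$.

\section{Matrix integrals}

Let $E=\mathrm{diag}(E_1,\dots,E_N)$ with $E_a>0$, and let $\lambda>0$.
The model is the probability measure on Hermitian $N\times N$-matrices
$\Phi$ with density proportional to
\[
\exp\Big(-N\,\mathrm{Tr}\Big(E\Phi^2+\frac{\lambda}{4}\Phi^4\Big)\Big)\;.
\]
Its two-point function $G_{|ab|}=N\langle\Phi_{ab}\Phi_{ba}\rangle$,
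$a\neq b$, has a formal expansion in $N^{-2}$. According to
\cite{GW09,GW12}, the leading (planar) term obeys
\begin{align}
\Big(E_a+E_b+\frac{\lambda}{N}\sum_{n=1}^N G^{(0)}_{|an|}\Big)G^{(0)}_{|ab|}
=1+\frac{\lambda}{N}\sum_{n=1}^N
\frac{G^{(0)}_{|nb|}-G^{(0)}_{|ab|}}{E_n-E_a}\;.
\label{2pt}
\end{align}
The integral only serves as motivation. Our subject is this equation.

\section{The planar two-point function}

Number the eigenvalues so that $E_1,\dots,E_d$ are the different ones, and
write $r_1,\dots,r_d$ for their multiplicities. As in \cite{SW}, we look
for a function $G^{(0)}$, holomorphic near all points $(E_k,E_l)$, with
\begin{align}
&\Big(\zeta+\eta+\frac{\lambda}{N}\sum_{k=1}^d r_kG^{(0)}(\zeta,E_k)\Big)
G^{(0)}(\zeta,\eta)
\nonumber\\*
&\qquad\qquad=1+\frac{\lambda}{N}\sum_{k=1}^d r_k
\frac{G^{(0)}(E_k,\eta)-G^{(0)}(\zeta,\eta)}{E_k-\zeta}\;.
\label{GZW}
\end{align}
By (\ref{2pt}) we mean the limit $(\zeta,\eta)\to(E_a,E_b)$ of
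(\ref{GZW}), so that the terms with $E_n=E_a$ are derivatives.

The solution is expressed through numbers $\eps_k,\varrho_k$, with
$\eps_k+\eps_l\neq0$ for all $k,l$, which satisfy
\begin{align}
R(\eps_k)=E_k\;,\quad \varrho_kR'(\eps_k)=r_k\;,\quad\text{where}\quad
R(z)=z-\frac{\lambda}{N}\sum_{j=1}^d\frac{\varrho_j}{z+\eps_j}\;.
\label{system}
\end{align}
At $\lambda=0$ this system reads $\eps_k=E_k$, $\varrho_k=r_k$, and its
Jacobian is the unit matrix. For small $|\lambda|$ the implicit function
theorem therefore provides a unique branch of solutions with
$(\eps_k,\varrho_k)\to(E_k,r_k)$ as $\lambda\to0$.

We need the difference quotient of $R$ and its factorisation in $t$:
\begin{align}
\Delta(z,t):=\frac{R(z)-R(t)}{z-t}
=1+\frac{\lambda}{N}\sum_{j=1}^d\frac{\varrho_j}{(z+\eps_j)(t+\eps_j)}
=\prod_{j=1}^d\frac{t-\hat{z}^j}{t+\eps_j}\;.
\label{Delta}
\end{align}
For $z\notin\{-\eps_1,\dots,-\eps_d\}$, the last equality defines
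$\hat z^1,\dots,\hat z^d$ as the roots of the monic polynomial
$\Delta(z,t)\prod_j(t+\eps_j)$. If $\lambda\neq0$, then
$z,\hat z^1,\dots,\hat z^d$ are the solutions $t$ of $R(t)=R(z)$, listed
with multiplicity. If $\lambda=0$, then $\hat z^j=-\eps_j$.

\begin{theorem}
\label{thm:main}
Let $\lambda\in\mathbb{C}$, let $E_1,\dots,E_d\in\mathbb{C}$ be pairwise
different, and let $r_1,\dots,r_d\in\mathbb{C}$ be non-zero. For any
solution $(\eps_k,\varrho_k)$ of \eqref{system} with $\eps_k+\eps_l\neq0$
for all $k,l$, put
\begin{align}
\G_{kl}=\frac{\displaystyle
\prod_{j,m=1}^d\frac{-\widehat{\eps_k}^j-\widehat{\eps_l}^m}{\eps_j+\eps_m}
\;\prod_{j\neq k}\frac{\eps_k-\eps_j}{E_k-E_j}
\;\prod_{m\neq l}\frac{\eps_l-\eps_m}{E_l-E_m}}
{R'(\eps_k)R'(\eps_l)(\eps_k+\eps_l)}
\label{Gkl}
\end{align}
and
\begin{align}
\G^{(0)}(z,w)&=\frac{1}{(R(w)-R(-z))(R(z)-R(-w))}\Big\{R(z)+R(w)
\nonumber\\*
&\qquad+\frac{\lambda}{N}\sum_{k=1}^d
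\Big(\frac{r_k}{E_k-R(z)}+\frac{r_k}{E_k-R(w)}\Big)
\nonumber\\*
&\qquad+\frac{\lambda^2}{N^2}\sum_{k,l=1}^d
\frac{r_kr_l\,\G_{kl}}{(E_k-R(z))(E_l-R(w))}\Big\}\;.
\label{Gzw}
\end{align}
The rational function $\G^{(0)}$ is holomorphic at each $(\eps_k,\eps_l)$
and takes there the value $\G_{kl}$. If $R^{-1}$ denotes near $E_k$ the
local inverse with $R^{-1}(E_k)=\eps_k$, then
\[
G^{(0)}(\zeta,\eta)=\G^{(0)}(R^{-1}(\zeta),R^{-1}(\eta))
\]
satisfies \eqref{GZW}. Hence $G^{(0)}_{|kl|}=\G_{kl}$ is a solution of
\eqref{2pt}.
\end{theorem}

For positive $E_k,r_k$ and the branch through $(E_k,r_k)$ this is the main
theorem of \cite{SW} (Theorem~3 of the arXiv version).

The formulae on our way are not new. The product (\ref{product}) appears
in \cite{SW} at the end of the proof of symmetry, and the first step in
Lemma~\ref{lem:linear} is that calculation read backwards. The linear
equation (\ref{linear}) and the relation (\ref{relation}) are taken from
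\cite{GHW,SW}. The left hand side of (\ref{key}) is the function
$P^{(0)}_1$ of Hock and Wulkenhaar \cite{HW}, an analogue of the
polynomial in the loop equations of the two-matrix model \cite{CEO}. In
\cite{SW,HW} its symmetric expansion is derived with (\ref{relation}) as
an input. Our contribution is to reverse this implication and to obtain
(\ref{relation}) from the symmetry. No result of these papers is used in
the proof.

\section{Proof of Theorem~\ref{thm:main}}

All indices run from $1$ to $d$. We abbreviate
\[
c_k:=\frac{\lambda r_k}{N}\;,\qquad u_k(z):=\frac{c_k}{E_k-R(z)}\;.
\]
We start from (\ref{Gkl}) with $\eps_k,\eps_l$ turned into variables:
\begin{align}
\G(z,w):=\frac{1}{z+w}\;
\prod_{j,m}\frac{-\hat z^j-\hat w^m}{\eps_j+\eps_m}\;
\prod_{m}\frac{1}{\Delta(z,\eps_m)\Delta(w,\eps_m)}\;.
\label{product}
\end{align}
Evidently $\G(z,w)=\G(w,z)$.

\begin{lemma}
\label{lem:regular}
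The function $\G$ is rational. It is holomorphic at $(\eps_k,\eps_l)$,
with value $\G_{kl}$, and $\G(\eps_k,w)\to0$ for $w\to\infty$.
\end{lemma}

\noindent\emph{Proof.}
The double product in (\ref{product}) is a symmetric polynomial in the
$\hat z^j$ and in the $\hat w^m$. By (\ref{Delta}) it is therefore a
polynomial in the quantities $\frac{1}{z+\eps_j}$ and $\frac{1}{w+\eps_m}$.
Moreover,
\[
\Delta(\eps_k,\eps_m)=\frac{E_k-E_m}{\eps_k-\eps_m}\neq0\quad(m\neq k)\;,
\qquad
\Delta(\eps_k,\eps_k)=R'(\eps_k)\neq0\;,
\]
the latter because $\varrho_kR'(\eps_k)=r_k\neq0$. So no denominator
vanishes at $(\eps_k,\eps_l)$, and there (\ref{product}) becomes
(\ref{Gkl}). For $z=\eps_k$ and $w\to\infty$ the double product stays
bounded and $\Delta(w,\eps_m)\to1$.
\hspace*{\fill}$\square$

\begin{lemma}
\label{lem:linear}
As rational functions,
\begin{align}
\big(R(w)-R(-z)\big)\,\G(z,w)=1+\sum_k u_k(z)\,\G(\eps_k,w)\;.
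\label{linear}
\end{align}
\end{lemma}

\noindent\emph{Proof.}
Fix $w$ with $w\neq\pm\eps_j$ and $\Delta(w,\eps_j)\neq0$ for all $j$.
This excludes finitely many points and ensures that $\hat w^m\neq\eps_j$
and that $\G(z,w)$ is regular at $z=\eps_k$. The definition of $\Delta$
gives
\begin{align}
\prod_m\frac{R(z)-R(-\hat w^m)}{R(z)-E_m}
=\prod_m\frac{z+\hat w^m}{z-\eps_m}\cdot
\prod_m\frac{\Delta(z,-\hat w^m)}{\Delta(z,\eps_m)}\;.
\label{factor}
\end{align}
By (\ref{Delta}), the first product on the right is $\Delta(w,-z)$. The
second is $(z+w)\G(z,w)$, since two applications of (\ref{Delta}) yield
\[
\prod_m\Delta(z,-\hat w^m)
=\prod_{j,m}\frac{-\hat w^m-\hat z^j}{\eps_j-\hat w^m}
=\prod_{j,m}\frac{-\hat z^j-\hat w^m}{\eps_j+\eps_m}\;
\prod_j\frac{1}{\Delta(w,\eps_j)}\;.
\]
Hence (\ref{factor}) equals $(R(w)-R(-z))\G(z,w)$. Decomposing the left
hand side of (\ref{factor}) into partial fractions in the variable $R(z)$,
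we get
\[
\big(R(w)-R(-z)\big)\,\G(z,w)=1+\sum_k\frac{a_k}{E_k-R(z)}
\]
with $a_k$ independent of $z$. Multiply by $E_k-R(z)$ and let
$z\to\eps_k$. The polar part of $-R(-z)$ at this point is
$\frac{\lambda}{N}\frac{\varrho_k}{\eps_k-z}$, so that
$a_k=\frac{\lambda}{N}\varrho_kR'(\eps_k)\G(\eps_k,w)=c_k\G(\eps_k,w)$.
\hspace*{\fill}$\square$

\bigskip

The next statement contains the non-linear part of the problem. Its proof
uses only the symmetry of $\G$ and the two lemmas.

\begin{proposition}
\label{prop:key}
We have $\G=\G^{(0)}$ and
\begin{align}
-R(-z)=R(z)+\sum_k u_k(z)+\sum_k c_k\,\G(z,\eps_k)\;.
\label{relation}
\end{align}
\end{proposition}

\noindent\emph{Proof.}
Let
\[
D(w):=R(w)+R(-w)+\sum_k u_k(w)+\sum_k c_k\,\G(\eps_k,w)
\]
be the defect in (\ref{relation}). Exchanging $z$ and $w$ in
(\ref{linear}) and then setting $z=\eps_k$ gives
\begin{align}
\big(E_k-R(-w)\big)\,\G(\eps_k,w)=1+\sum_l u_l(w)\,\G_{kl}\;.
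\label{linear-k}
\end{align}
Now multiply (\ref{linear}) by $R(z)-R(-w)$. In the $k$-th term use
\[
u_k(z)\big(R(z)-R(-w)\big)=u_k(z)\big(E_k-R(-w)\big)-c_k
\]
and insert (\ref{linear-k}). The result is
\begin{align}
&\big(R(z)-R(-w)\big)\big(R(w)-R(-z)\big)\,\G(z,w)
\nonumber\\*
&=R(z)-R(-w)+\sum_k u_k(z)\Big(1+\sum_l u_l(w)\G_{kl}\Big)
-\sum_k c_k\,\G(\eps_k,w)
\nonumber\\*
&=\Big\{R(z)+R(w)+\sum_k\big(u_k(z)+u_k(w)\big)
+\sum_{k,l}u_k(z)u_l(w)\G_{kl}\Big\}-D(w)\;.
\label{key}
\end{align}
The left hand side and the expression in braces are both symmetric in
$z,w$. Thus $D(w)=D(z)$, which means that $D$ is constant. For
$w\to\infty$ each of $R(w)+R(-w)$, $u_k(w)$ and $\G(\eps_k,w)$ tends to
zero. So $D=0$, which is (\ref{relation}), and (\ref{key}) turns into
(\ref{Gzw}).
\hspace*{\fill}$\square$

\bigskip

\noindent\emph{Proof of Theorem~\textup{\ref{thm:main}}.}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:regular}, the function
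$\G^{(0)}=\G$ is holomorphic at $(\eps_k,\eps_l)$ with value $\G_{kl}$. As
$R'(\eps_k)\neq0$, the local inverses of $R$ exist, and $G^{(0)}$ is
holomorphic near $(E_k,E_l)$. Substitute (\ref{relation}) for $-R(-z)$ in
(\ref{linear}):
\[
\Big(R(z)+R(w)+\sum_k c_k\G(z,\eps_k)\Big)\G(z,w)
=1+\sum_k c_k\frac{\G(\eps_k,w)-\G(z,w)}{E_k-R(z)}\;.
\]
This is (\ref{GZW}) for $\zeta=R(z)$ and $\eta=R(w)$. The limit
$(\zeta,\eta)\to(E_a,E_b)$ gives (\ref{2pt}).
\hspace*{\fill}$\square$

\begin{remark}
Suppose that $\lambda\geq0$ and that all $\eps_k,\varrho_k$ are positive.
Then (\ref{Delta}) shows $\mathrm{Re}\,\Delta(z,\eps_m)\geq1$ for
$\mathrm{Re}\,z>0$, so that (\ref{product}) is holomorphic whenever $z$
and $w$ lie in the right half plane. Since $R'\geq1$ on $(0,\infty)$, a
single branch of $R^{-1}$ then defines the solution for all $\zeta,\eta$
in a complex neighbourhood of $(R(0),\infty)$. This is the domain found in
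\cite{SW}.
\end{remark}

\section{Outlook}

We have verified the solution for a given function $R$. The ansatz of
\cite{SW} has the additional merit of explaining how $R$ can be found,
which is not part of Theorem~\ref{thm:main} and which we have not
revisited.

The mechanism of Proposition~\ref{prop:key} makes no reference to the
roots $\hat z^j$. One may therefore ask whether it also shortens the
treatment in \cite{GHW} of continuous spectral measures, where the sums
over $k$ are integrals and the product (\ref{product}) has to be replaced
by an integral representation. We leave this question open.

\end{document}
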